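\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\sect}{Sec}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Intermediate Ricci bounds via cyclical monotonicity]
{Sectional and intermediate Ricci curvature bounds via cyclical monotonicity}
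\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ketterer and Mondino which characterizes lower bounds on the $p$-Ricci curvature, and in particular on the sectional curvature, by entropy inequalities along countably $\cH^p$-rectifiable Wasserstein geodesics. The regularity of the transport is read off from a single instance of cyclical monotonicity, without Kantorovich potentials or second order differentiability theorems. The curvature enters by differentiating a Gram determinant. The same argument gives their characterization of sectional curvature upper bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower bound on the Ricci curvature is equivalent to a convexity property of the entropy along $W_2$-geodesics of absolutely continuous measures \cite{CMS,vRS}. Ketterer and Mondino \cite{KM} discovered that transporting $p$-dimensional measures detects the trace of the curvature tensor over $p$-planes, and hence the sectional curvature. The purpose of this note is to prove their result, in its full generality, by more elementary means.

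The later works closest to our subject are the following.
\begin{itemize}
\item Aishwarya--Rotem--Shenfeld \cite{ARS} obtained a different characterization of non-negative sectional curvature, through a matrix valued entropy of full-dimensional measures.
\item Lin--Wang \cite{LW} extended that characterization to weighted intermediate Ricci bounds and compared it with the one in \cite{KM}.
\item Ketterer--Metsch--Ohanyan--Zanardini \cite{KMOZ} proved a Lorentzian counterpart of \cite{KM}, using Whitney approximation to improve the regularity of Kantorovich potentials on submanifolds.
\end{itemize}

The statements require some notation, which is completed in Section \ref{sec:prel}. Throughout, $(M,g)$ is a complete connected $n$-dimensional Riemannian manifold without boundary, and $p\in\{1,\dots,n\}$. A $W_2$-geodesic $\{\mu_t\}_{t\in[0,1]}$ is \emph{countably $\cH^p$-rectifiable} if each $\mu_t$ has compact support, has the form $\rho_t\cH^p$, and is concentrated on a countably $\cH^p$-rectifiable set $\Sigma_t$. Its dynamical optimal plan is denoted by $\Pi$. The R\'enyi and Shannon entropies of $\mu=\rho\cH^p$ are
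\[
S_{p'}(\mu|\cH^p):=-\int\rho^{-1/p'}\,d\mu\quad(p\le p'<\infty),
\qquad
\Ent(\mu|\cH^p):=\int\log\rho\,d\mu ,
\]
the latter being $+\infty$ if $(\log\rho)_+\notin L^1(\mu)$.

For a continuous $k:[0,1]\to\R$, put $k^-(t):=k(1-t)$ and let $\sin_k$ solve $f''+kf=0$, $f(0)=0$, $f'(0)=1$. The distortion coefficients and the Green function of $[0,1]$ are
\[
\sigma_k^{(t)}:=
\begin{cases}
\sin_k(t)/\sin_k(1)&\text{if }\sin_k>0\text{ on }(0,1],\\
\infty&\text{otherwise},
\end{cases}
\qquad
\mathrm g(s,t):=\min\{s,t\}-st .
\]
We begin with the result on upper bounds.

\begin{theorem}[{Upper bounds, \cite[Theorem 5.2]{KM}}]\label{thm:upper}
For $K\ge0$ the following are equivalent.
\begin{itemize}
\item[(i)] $\sect\le K$.
\item[(ii)] For every countably $\cH^1$-rectifiable $W_2$-geodesic, all $t_0,t_1\in(0,1)$ and all $s\in[0,1]$,
\[
\cH^1(\{\rho_{\tau(s)}>0\})\le
\int\Big[\sigma_{k_\gamma}^{(1-s)}\rho_{t_0}(\gamma(t_0))^{-1}
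+\sigma_{k_\gamma}^{(s)}\rho_{t_1}(\gamma(t_1))^{-1}\Big]d\Pi(\gamma),
\]
where $\tau(s):=(1-s)t_0+st_1$ and $k_\gamma:=K(t_1-t_0)^2|\dot\gamma|^2$.
\end{itemize}
\end{theorem}

Lower bounds involve a correction term, which measures how fast the transported $p$-planes turn. We shall see in Section \ref{sec:rect} that $T^t:\gamma(1/2)\mapsto\gamma(t)$ is a Lipschitz map. Moreover, for $\Pi$-a.e.\ $\gamma$, its differential $B_\gamma(t)$ along $\Sigma_{1/2}$ at $\gamma(1/2)$ is injective and smooth in $t\in[0,1]$. Let $P_\gamma(t)$ be the image of $B_\gamma(t)$, which is called $T_{\gamma(t)}\Sigma_t$ in \cite{KM}, and set
\[
\cU_\gamma(t):=(\nabla_tB_\gamma(t))B_\gamma(t)^{-1}:P_\gamma(t)\to T_{\gamma(t)}M .
\]
Write $\cU_\gamma^\top$ and $\cU_\gamma^\perp$ for the components of $\cU_\gamma$ tangent and normal to $P_\gamma$, and $\|\cdot\|$ for the Hilbert--Schmidt norm. Here is the main theorem.

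\begin{theorem}[{Lower bounds, \cite[Theorem 6.1]{KM}}]\label{thm:lower}
Let $K\in\R$ and put $q_\gamma(t):=K|\dot\gamma|^2-\|\cU_\gamma^\perp(t)\|^2$. The following are equivalent.
\begin{itemize}
\item[(i)] $\ric_p\ge K$.
\item[(ii)] For every countably $\cH^p$-rectifiable $W_2$-geodesic, all $p'\ge p$ and all $t\in[0,1]$,
\[
S_{p'}(\mu_t|\cH^p)\le
-\int\Big[\sigma_{q_\gamma^-/p'}^{(1-t)}\,\rho_0(\gamma(0))^{-1/p'}
+\sigma_{q_\gamma/p'}^{(t)}\,\rho_1(\gamma(1))^{-1/p'}\Big]d\Pi(\gamma).
\]
\item[(iii)] For every countably $\cH^p$-rectifiable $W_2$-geodesic and all $t\in[0,1]$,
\begin{align*}
\Ent(\mu_t|\cH^p)\le{}&(1-t)\Ent(\mu_0|\cH^p)+t\Ent(\mu_1|\cH^p)\\
&-\int\!\!\int_0^1\mathrm g(s,t)\,q_\gamma(s)\,ds\,d\Pi(\gamma).
\end{align*}
\end{itemize}
\end{theorem}

In (iii) we agree that $0\cdot(\pm\infty)=0$, and that the right-hand side is $+\infty$ if one of its three terms is. The statement for sectional curvature is Corollary \ref{cor:sec}, and Remark \ref{rem:conv} translates our notation into that of \cite{KM}.

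As in \cite{CMS,KM}, we integrate a differential inequality for the Jacobian of $T^t$. The simplifications are in three places.
\begin{itemize}
\item The delicate point is that $\cU^\top$ is self-adjoint, although $\Sigma_{1/2}$ is only rectifiable. In \cite{KM} this is derived from the Monge--Mather shortening principle, the Hamilton--Jacobi evolution of a Kantorovich potential, and an adaptation of a second order differentiability theorem for convex functions. We replace all three by the elementary inequality \eqref{eq:switch}. For two geodesics it says that the velocity field is Lipschitz. For geodesics through the vertices of a small polygon it says that this field has no curl along $\Sigma_{1/2}$.
\item The moving frames, the projected connection and the Riccati equation of \cite[Section 4]{KM} are replaced by two derivatives of a Gram determinant.
\item All the converse implications use one transport, in which every point travels the same distance. Its optimality takes one line, so we need no criterion for a smooth function to be a Kantorovich potential.
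\end{itemize}

Several ingredients are borrowed. The Jacobian inequality \eqref{eq:MA} with its proof by the area formula, and the statement of the identity \eqref{eq:y}, are from \cite{KM}. Lemma \ref{lem:lip} is Mather's Lipschitz estimate \cite{Ma}, see also \cite{BB} and \cite[Chapter 8]{Vi}; our proof follows the idea of Fathi's criterion for a Lipschitz derivative \cite{Fa}. The polygon argument is an infinitesimal form of the classical fact that cyclically monotone linear maps are symmetric \cite[\S24]{Ro}. The distance function in Lemma \ref{lem:test} serves in \cite{vRS} to test gradient estimates, and $W_2$-optimal transport along the rays of a $1$-Lipschitz function is familiar from \cite{Ca}. Lemma \ref{lem:sturm} is Sturm's comparison, cf.\ \cite{Ke}.

Section \ref{sec:prel} lists the standard facts we use. Section \ref{sec:rect} treats rectifiable geodesics, and Section \ref{sec:jac} contains the computations along a single geodesic of $M$. Theorems \ref{thm:upper} and \ref{thm:lower} are proved, independently of each other, in Sections \ref{sec:upper} and \ref{sec:lower}.

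\section{Preliminaries}\label{sec:prel}

\subsection*{Optimal transport}
Let $\sfd$ be the Riemannian distance, $\Geo(M)$ the space of minimizing constant speed geodesics $\gamma:[0,1]\to M$, and $\ee_t(\gamma):=\gamma(t)$. A dynamical optimal plan is a probability measure $\Pi$ on $\Geo(M)$ such that $(\ee_0,\ee_1)_\sharp\Pi$ is an optimal coupling for the cost $\sfd^2$. The $W_2$-geodesics are exactly the curves $\mu_t=(\ee_t)_\sharp\Pi$ given by such plans \cite[Corollary 7.22]{Vi}.

If $\mu_0$ and $\mu_1$ have compact support, then $\Gamma:=\supp\Pi$ is compact and $\ee_t(\Gamma)=\supp\mu_t$. The support of an optimal coupling is cyclically monotone \cite[Theorem 5.10]{Vi}. Thus, with indices taken modulo $N$,
\begin{equation}\label{eq:cm}
\sum_{j=1}^N\sfd^2(\gamma_j(0),\gamma_j(1))\le\sum_{j=1}^N\sfd^2(\gamma_j(0),\gamma_{j+1}(1))
\qquad\text{for all }\gamma_1,\dots,\gamma_N\in\Gamma .
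\end{equation}

\subsection*{Rectifiable sets}
A Borel set $\Sigma\subset M$ is countably $\cH^p$-rectifiable if countably many $p$-dimensional $C^1$ submanifolds cover it up to an $\cH^p$-null set. Let $F$ be a Lipschitz map from $\Sigma$ to a Riemannian manifold. We use two facts, for which see \cite[Chapter 2]{AFP}.

The first follows from the theorems of Rademacher and Lebesgue on the covering submanifolds. At $\cH^p$-a.e.\ $x\in\Sigma$ there are a tangent $p$-plane $T_x\Sigma$ and a differential $DF(x)$ defined on it, and for each $w\in T_x\Sigma$ there are points $x^\eps\in\Sigma$ such that, in coordinates,
\begin{equation}\label{eq:diff}
x^\eps=x+\eps w+o(\eps),\qquad F(x^\eps)=F(x)+\eps DF(x)w+o(\eps)\qquad(\eps\downarrow0).
\end{equation}
The second is the area formula: for compact $A\subset\Sigma$ and Borel $f\ge0$,
\begin{equation}\label{eq:area}
\int_A(f\circ F)\sqrt{\det(DF^*DF)}\,d\cH^p=\int f(z)\,\#\big(A\cap F^{-1}(z)\big)\,d\cH^p(z).
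\end{equation}

\subsection*{Intermediate Ricci curvature}
Our sign convention is such that the Jacobi equation reads $J''+R(\dot\gamma,J)\dot\gamma=0$. For a $p$-plane $P\subset T_xM$ with orthonormal basis $e_1,\dots,e_p$ and any $w\in T_xM$, set
\[
\ric_p(P,w):=\sum_{i=1}^p\langle R(w,e_i)w,e_i\rangle
=\sum_{i=1}^p\sect(e_i,w)\big(|w|^2-\langle e_i,w\rangle^2\big).
\]
We write $\ric_p\ge K$ if $\ric_p(P,w)\ge K|w|^2$ for all $x$, $P$ and $w$.

\section{Rectifiable Wasserstein geodesics}\label{sec:rect}

Fix a countably $\cH^p$-rectifiable $W_2$-geodesic, a dynamical optimal plan $\Pi$ inducing it, and $\Gamma=\supp\Pi$. The first lemma expresses that nothing is gained by sending each $\gamma_j(0)$ to $\gamma_{j+1}(1)$ by way of an arbitrary point $z_j$.

\begin{lemma}\label{lem:switch}
Fix $s\in(0,1)$ and normal coordinates centered at some point of $M$. There are a coordinate ball $V_\delta=\{|z|<\delta\}$ and $C>0$ with the following property. Let $N\ge 2$, let $\gamma_1,\dots,\gamma_N\in\Gamma$ satisfy $x_j:=\gamma_j(s)\in V_\delta$, and let $\alpha_j\in\R^n$ be the coordinate vector of the covector $g(\dot\gamma_j(s),\cdot)$. Then, for all $z_1,\dots,z_N\in V_\delta$,
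\begin{equation}\label{eq:switch}
\sum_j\big[\alpha_{j+1}\cdot(z_j-x_{j+1})-\alpha_j\cdot(z_j-x_j)\big]
\le C\sum_j\big[|z_j-x_{j+1}|^2+|z_j-x_j|^2\big].
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
f_j(z):=\frac{\sfd^2(\gamma_j(0),z)}{2s},\qquad h_j(z):=\frac{\sfd^2(z,\gamma_j(1))}{2(1-s)} .
\]
By the triangle and Cauchy--Schwarz inequalities, $\frac12\sfd^2(\gamma_i(0),\gamma_j(1))\le f_i(z)+h_j(z)$. Equality holds if $i=j$ and $z=x_j$. Hence \eqref{eq:cm} gives
\begin{equation}\label{eq:fh}
0\le\sum_j\big[f_j(z_j)-f_j(x_j)+h_{j+1}(z_j)-h_{j+1}(x_{j+1})\big].
\end{equation}
An interior point of a minimizing geodesic is not a cut point of either endpoint. So the pairs $(\gamma(0),\gamma(s))$ and $(\gamma(s),\gamma(1))$, $\gamma\in\Gamma$, form a compact subset of the open set on which $\sfd^2$ is smooth. For small $\delta$, the functions $f_j,h_j$ are therefore smooth on $V_\delta$, with second derivatives bounded independently of $\gamma_j$. By the first variation formula, $df_j(x_j)=\alpha_j=-dh_j(x_j)$. Taylor's formula now turns \eqref{eq:fh} into \eqref{eq:switch}.
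\end{proof}

\begin{lemma}\label{lem:lip}
For each $s\in(0,1)$ there is a Lipschitz map $v_s:\supp\mu_s\to TM$ such that $\dot\gamma(s)=v_s(\gamma(s))$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
In \eqref{eq:switch} take $N=2$, $x_1,x_2\in V_{\delta/3}$, $z_1=x_1+\xi$ with $|\xi|<2\delta/3$, and $z_2=x_1$. We obtain
\[
(\alpha_2-\alpha_1)\cdot\xi\le3C\big(|\xi|^2+|x_1-x_2|^2\big).
\]
Choosing $\xi$ in the direction of $\alpha_2-\alpha_1$ and letting $|\xi|\downarrow|x_1-x_2|$ gives $|\alpha_2-\alpha_1|\le6C|x_1-x_2|$. So $v_s$ is well defined and locally Lipschitz on the compact set $\supp\mu_s$.
\end{proof}

Consequently $T_s^t(x):=\exp_x((t-s)v_s(x))$ is Lipschitz and sends $\gamma(s)$ to $\gamma(t)$, for $\gamma\in\Gamma$ and $t\in[0,1]$. We abbreviate $v:=v_{1/2}$ and $T^t:=T^t_{1/2}$. For $t\in(0,1)$, the map $T^t$ has the Lipschitz inverse $T_t^{1/2}$.

We identify $\gamma\in\Gamma$ with $x=\gamma(1/2)$, and thus $\Pi$ with $\mu_{1/2}$. (Applied to the average of two plans inducing $\{\mu_t\}$, this shows that $\Pi$ is unique.) We take the densities $\rho_t$ Borel and finite everywhere, and we shrink $\Sigma:=\Sigma_{1/2}$ so that $\Sigma\subset\supp\mu_{1/2}$ and $\rho_{1/2}>0$ on $\Sigma$.

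\begin{proposition}\label{prop:reg}
For $\Pi$-a.e.\ $\gamma$, with $x=\gamma(1/2)$, the following hold.
\begin{itemize}
\item[(a)] For all $t\in[0,1]$, the differential $B_\gamma(t)=DT^t(x)$ exists and is injective. For each $w\in T_x\Sigma$, $B_\gamma(\cdot)w$ is a Jacobi field along $\gamma$.
\item[(b)] For all $t\in[0,1]$, the operator $\cU_\gamma^\top(t)$ is self-adjoint.
\end{itemize}
Moreover, setting $\cJ_\gamma:=\sqrt{\det(B_\gamma^*B_\gamma)}$, for each $t\in[0,1]$ we have
\begin{equation}\label{eq:MA}
\rho_{1/2}(\gamma(1/2))\le\rho_t(\gamma(t))\,\cJ_\gamma(t)\qquad\text{for $\Pi$-a.e.\ }\gamma .
\end{equation}
Equality holds in \eqref{eq:MA} if $T^t$ is injective, in particular if $t\in(0,1)$.
\end{proposition}

\begin{proof}
Almost every $x\in\Sigma$ is a point at which $v$ is differentiable and \eqref{eq:diff} holds for $F=v$. We consider only such points.

\textbf{Step 1.} Jacobi fields.
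The map $T^t$ is the composition of $v$ with the smooth map $\xi\mapsto\exp((t-\frac12)\xi)$ on $TM$. So it is differentiable at $x$ for every $t$, and $B_\gamma(\cdot)w$ is the Jacobi field with value $w$ and derivative $Lw:=\nabla_wv$ at time $1/2$. For every $t\in(0,1)$, \eqref{eq:diff} gives $|w|\le\Lip(T_t^{1/2})\,|B_\gamma(t)w|$, so $B_\gamma(t)$ is injective.

\textbf{Step 2.} Change of variables.
For compact $A\subset\Sigma$, the relation $\mu_t=T^t_\sharp\mu_{1/2}$ and \eqref{eq:area} give
\[
\int_A\rho_{1/2}\,d\cH^p\le\mu_t(T^t(A))=\int_{T^t(A)}\rho_t\,d\cH^p\le\int_A(\rho_t\circ T^t)\,\cJ(t)\,d\cH^p,
\]
with equalities if $T^t$ is injective. As $A$ is arbitrary, \eqref{eq:MA} and its equality case follow. In particular $\cJ_\gamma(0),\cJ_\gamma(1)>0$ for a.e.\ $\gamma$, which completes (a).

\textbf{Step 3.} Self-adjointness.
Use normal coordinates centered at $x$, and let $w_1,\dots,w_N\in T_x\Sigma$. The first derivatives of the metric vanish at $x$. Hence \eqref{eq:diff} provides points $x_j\in\Sigma$ such that, in the notation of Lemma \ref{lem:switch} with $s=1/2$,
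\[
x_j=\eps w_j+o(\eps),\qquad\alpha_j=v(x)+\eps Lw_j+o(\eps).
\]
Apply \eqref{eq:switch} with $z_j=x_{j+1}$. The term $v(x)$ drops out, because $\sum_j(x_{j+1}-x_j)=0$. Dividing by $\eps^2$ and letting $\eps\downarrow0$, we get
\[
-\sum_j\langle Lw_j,w_{j+1}-w_j\rangle\le C\sum_j|w_{j+1}-w_j|^2,
\]
where $C$ does not depend on $N$. Given $a,b\in T_x\Sigma$, let $c(\theta):=a\cos\theta+b\sin\theta$ and $w_j:=c(2\pi j/N)$. As $N\to\infty$ the right-hand side tends to $0$, so
\[
0\le\int_0^{2\pi}\langle Lc,c'\rangle\,d\theta=\pi\big(\langle La,b\rangle-\langle Lb,a\rangle\big).
\]
Exchanging $a$ and $b$ shows that $\langle La,b\rangle=\langle Lb,a\rangle$. For the Jacobi fields $X=B_\gamma a$ and $Y=B_\gamma b$, this says that $\langle X',Y\rangle-\langle X,Y'\rangle$ vanishes at $t=1/2$. By the Jacobi equation this quantity is constant in $t$. Since $X'=\cU_\gamma X$ and $Y'=\cU_\gamma Y$, (b) follows.
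\end{proof}

Next we construct the geodesics used in the converse implications.

\begin{lemma}\label{lem:test}
Let $P\subset T_{x_0}M$ be a $p$-plane and $w\in T_{x_0}M$ a unit vector. For all small $\eps>0$ there is a countably $\cH^p$-rectifiable $W_2$-geodesic with the following properties. For every $t\in[0,1]$, the measure $\mu_t$ has a smooth positive density on a compact $p$-disc, and $T^t$ is a diffeomorphism of such discs. Moreover, uniformly in $\gamma\in\Gamma$ and $t\in[0,1]$, as $\eps\downarrow0$,
\[
|\dot\gamma|=\eps,\qquad\|\cU_\gamma(t)\|=o(\eps),\qquad
\ric_p(P_\gamma(t),\dot\gamma(t))=\eps^2\big(\ric_p(P,w)+o(1)\big).
\]
\end{lemma}

\begin{proof}
The short geodesics through $x_0$ orthogonal to $w$ sweep out a hypersurface whose second fundamental form vanishes at $x_0$. Let $r$ be the signed distance from it, with $\nabla r(x_0)=w$. On a small convex ball about $x_0$, the function $r$ is smooth and $1$-Lipschitz, $|\nabla r|=1$, and the flow $\Phi_s$ of $\nabla r$ moves points along unit speed minimizing geodesics. Also $\nabla^2r(x_0)=0$, because on $w^\perp$ it is the second fundamental form and $\nabla^2r(\nabla r,\cdot)=0$.

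Let $\Sigma:=\exp_{x_0}\{\xi\in P:|\xi|\le\eps\}$ and $T^t:=\Phi_{\eps(t-1/2)}|_\Sigma$. Let $\mu_{1/2}$ be the normalized $\cH^p$-measure on $\Sigma$, and $\mu_t:=T^t_\sharp\mu_{1/2}$. Each geodesic $t\mapsto T^t(x)$ has length $\eps$, and $r$ increases by $\eps$ along it. This transport is optimal, since every coupling $\omega$ of $\mu_0$ and $\mu_1$ satisfies
\[
\Big(\int\sfd^2\,d\omega\Big)^{1/2}\ge\int\sfd\,d\omega\ge\int r\,d\mu_1-\int r\,d\mu_0=\eps .
\]
Finally, $\dot\gamma=\eps\nabla r$, and hence $\cU_\gamma(t)=\eps\nabla^2r|_{P_\gamma(t)}$. The estimates follow because $\gamma(t)\to x_0$ and $P_\gamma(t)\to P$ uniformly as $\eps\downarrow0$.
\end{proof}

\section{Computations along a geodesic}\label{sec:jac}

For $\gamma$ as in Proposition \ref{prop:reg}, consider the smooth function
\[
y_\gamma(t):=\log\cJ_\gamma(t)-\log\rho_{1/2}(\gamma(1/2)),\qquad t\in[0,1].
\]
Then \eqref{eq:MA} says that, for each $t$ and $\Pi$-a.e.\ $\gamma$,
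\begin{equation}\label{eq:yrho}
y_\gamma(t)\ge-\log\rho_t(\gamma(t)),\qquad\text{with equality if $T^t$ is injective.}
\end{equation}
From now on we often omit the index $\gamma$.

\begin{proposition}\label{prop:gram}
On $[0,1]$ we have
\begin{equation}\label{eq:y}
y'=\tr\cU^\top,\qquad y''=\|\cU^\perp\|^2-\|\cU^\top\|^2-\ric_p(P_\gamma,\dot\gamma).
\end{equation}
\end{proposition}

\begin{proof}
For any basis $w_1,\dots,w_p$ of $T_{\gamma(1/2)}\Sigma$, let $J_i:=Bw_i$ and $G:=(\langle J_i,J_j\rangle)_{i,j}$. Then $y-\frac12\log\det G$ is constant, so
\[
y'=\tfrac12\tr(G^{-1}G'),\qquad y''=\tfrac12\tr(G^{-1}G'')-\tfrac12\tr\big((G^{-1}G')^2\big).
\]
Given $t$, choose the basis so that the $J_i(t)$ are orthonormal. At this time $G$ is the identity, and $G'$ is the matrix of $2\,\cU^\top$ by Proposition \ref{prop:reg}(b). Thus $\frac12\tr G'=\tr\cU^\top$ and $\frac12\tr((G')^2)=2\|\cU^\top\|^2$. By the Jacobi equation,
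\[
\tfrac12\tr G''=\sum_i\big(|J_i'|^2+\langle J_i'',J_i\rangle\big)
=\|\cU^\top\|^2+\|\cU^\perp\|^2-\ric_p(P_\gamma,\dot\gamma).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sturm}
Let $k\in C([0,1])$, let $u\in C^2([0,1])$ be positive, and set
\[
h(t):=\sigma_{k^-}^{(1-t)}u(0)+\sigma_k^{(t)}u(1)\in(0,\infty].
\]
If $u''+ku\le0$, then $u\ge h$. If $u''+ku\ge0$, then $u\le h$. In both cases a strict hypothesis gives a strict conclusion on $(0,1)$.
\end{lemma}

\begin{proof}
Use the variable $\lambda=\int_0^tu^{-2}$. Every solution of $f''+kf=0$ satisfies
\begin{equation}\label{eq:sturm}
\frac{d^2}{d\lambda^2}\Big(\frac fu\Big)=u^2(uf'-u'f)'=-u^2(u''+ku)f .
\end{equation}
Suppose that $u''+ku\le0$. Then $\sin_k/u$ starts from $0$ with positive slope and is convex in $\lambda$ as long as it is non-negative. So it is positive for $t\in(0,1]$. The same holds after reversing time, and therefore $h$ is finite. If instead $u''+ku\ge0$, we may assume that $h$ is finite, as otherwise there is nothing to prove.

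Now $h$ is a positive solution of $h''+kh=0$, and $h/u=1$ at both endpoints. By \eqref{eq:sturm}, $h/u$ is convex in $\lambda$ in the first case and concave in the second, strictly so under a strict hypothesis.
\end{proof}

\section{Characterization of sectional curvature upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $p=1$ we have $\|\cU^\top\|^2=(y')^2$. By \eqref{eq:y}, the function $u:=e^y$ therefore satisfies
\begin{equation}\label{eq:p1}
u''+K|\dot\gamma|^2u=\big(K|\dot\gamma|^2-\ric_1(P_\gamma,\dot\gamma)+\|\cU^\perp\|^2\big)u .
\end{equation}
For $t\in(0,1)$, \eqref{eq:yrho} gives $u(t)=\rho_t(\gamma(t))^{-1}$ a.e., and so $\int u(t)\,d\Pi=\cH^1(\{\rho_t>0\})$.

(i)$\Rightarrow$(ii). If $\sect\le K$ and $K\ge0$, then \eqref{eq:p1} is non-negative. Apply Lemma \ref{lem:sturm} to $u\circ\tau$ and $k_\gamma$, and integrate with respect to $\Pi$.

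(ii)$\Rightarrow$(i). Suppose that $\sect(e,w)>K$ for some orthonormal $e,w$. Along the geodesic of Lemma \ref{lem:test} with $P=\R e$, the bracket in \eqref{eq:p1} equals $\eps^2(K-\sect(e,w)+o(1))$. This is negative for small $\eps$. Since $u$ is bounded, Lemma \ref{lem:sturm} and integration give the strict opposite of (ii) for $t_0=\frac14$, $t_1=\frac34$, $s=\frac12$.
\end{proof}

\section{Characterization of $p$-Ricci and sectional curvature lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Set $\cD:=y''+q$. By \eqref{eq:y},
\begin{equation}\label{eq:D}
\cD=K|\dot\gamma|^2-\ric_p(P_\gamma,\dot\gamma)-\|\cU^\top\|^2 .
\end{equation}
This function governs both entropies. Indeed, $u:=e^{y/p'}$ satisfies
\begin{equation}\label{eq:u}
u''+\frac q{p'}\,u=\frac u{p'}\Big(\cD+\frac{(y')^2}{p'}\Big),
\end{equation}
while Green's representation formula reads
\begin{equation}\label{eq:green}
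y(t)=(1-t)y(0)+ty(1)+\int_0^1\mathrm g(s,t)\big(q(s)-\cD(s)\big)\,ds .
\end{equation}

(i)$\Rightarrow$(ii) and (iii). By \eqref{eq:D}, the Cauchy--Schwarz inequality and \eqref{eq:y},
\[
\cD\le-\|\cU^\top\|^2\le-\frac{(\tr\cU^\top)^2}{p}\le-\frac{(y')^2}{p'}\le0 .
\]
So \eqref{eq:u} is non-positive and Lemma \ref{lem:sturm} applies with $k=q/p'$. In particular the distortion coefficients are finite, and (ii) and (iii) are identities for $t\in\{0,1\}$.

Fix $t\in(0,1)$. We use \eqref{eq:yrho} as an equality at time $t$ and as an inequality at times $0$ and $1$. Lemma \ref{lem:sturm} and \eqref{eq:green} then give, for $\Pi$-a.e.\ $\gamma$,
\begin{align}
\rho_t(\gamma(t))^{-1/p'}&\ge\sigma_{q^-/p'}^{(1-t)}\,\rho_0(\gamma(0))^{-1/p'}+\sigma_{q/p'}^{(t)}\,\rho_1(\gamma(1))^{-1/p'},\label{eq:pt1}\\
\log\rho_t(\gamma(t))&\le(1-t)\log\rho_0(\gamma(0))+t\log\rho_1(\gamma(1))-\int_0^1\mathrm g(s,t)q(s)\,ds .\label{eq:pt2}
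\end{align}
Integrating \eqref{eq:pt1} with respect to $\Pi$ gives (ii). For (iii) we may assume that no term on its right-hand side is $+\infty$. Then each term on the right of \eqref{eq:pt2} has integrable positive part, and integration gives (iii).

(ii) or (iii)$\Rightarrow$(i). Suppose that $\ric_p(P,w)<K$ for some $p$-plane $P$ and unit vector $w$. Along the geodesic of Lemma \ref{lem:test}, \eqref{eq:D} gives
\[
\cD=\eps^2\big(K-\ric_p(P,w)+o(1)\big)>0
\]
for small $\eps$, so \eqref{eq:u} is positive too. For this geodesic \eqref{eq:yrho} is an equality at all times, including $0$ and $1$. Hence Lemma \ref{lem:sturm} and \eqref{eq:green} give the strict opposites of \eqref{eq:pt1} and \eqref{eq:pt2} at $t=1/2$. Their left-hand sides are bounded, so the inequalities remain strict after integration. Thus both (ii) and (iii) fail.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.2]{KM}}]\label{cor:sec}
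Let $n\ge2$. Set $p_0:=2$ and $K_p:=(p-1)K$ in the case $K\ge0$, and $p_0:=1$ and $K_p:=\min\{p,n-1\}K$ in the case $K\le0$. In either case, each of the following is equivalent to $\sect\ge K$:
\begin{itemize}
\item condition {\rm(ii)} of Theorem \ref{thm:lower} holds, with $K_p$ in place of $K$, for all $p\in\{p_0,\dots,n\}$;
\item the same condition holds for $p=p_0$.
\end{itemize}
This remains true with {\rm(iii)} in place of {\rm(ii)}.
\end{corollary}

\begin{proof}
If $\sect\ge K$, then $\ric_p(P,w)\ge K(p|w|^2-|w^\top|^2)\ge K_p|w|^2$, where $w^\top$ is the projection of $w$ to $P$. Conversely, for orthonormal $e,w$ we have
\[
\sect(e,w)=\ric_1(\R e,w)=\ric_2(\R e+\R w,w),
\]
and $K_{p_0}=K$. Now apply Theorem \ref{thm:lower}.
\end{proof}

\begin{remark}[Comparison of conventions]\label{rem:conv}
In \cite{KM} the distortion coefficients are parametrized by arclength. The coefficient $\sigma_\kappa^{(t)}(\theta)$ there is our $\sigma_k^{(t)}$ with $k(s)=\theta^2\kappa(s\theta)$. The function $\kappa_\gamma$ there satisfies $|\dot\gamma|^2(K-\kappa_\gamma(s|\dot\gamma|))=q_\gamma(s)$. This includes a.e.\ constant $\gamma$, for which $q_\gamma=0$ because $\nabla v=0$ a.e.\ on $\{v=0\}$. For $\theta=0$ the coefficient must be read as $t$, since with the value $1$ a constant $W_2$-geodesic would violate (ii).

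Also, \cite{KM} writes $\cH^1(\supp\mu)$ for $-S_1(\mu|\cH^1)=\cH^1(\{\rho>0\})$. Theorem \ref{thm:lower} holds with either reading, because the first quantity is never smaller than the second and they agree in Lemma \ref{lem:test}. Theorem \ref{thm:upper} requires the second, which is the one used in \cite{KMOZ}. To see this, take the constant $W_2$-geodesic at the uniform measure on a dense open subset, of length $1/2$, of a unit segment.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ARS} G.~Aishwarya, L.~Rotem and Y.~Shenfeld, \emph{Sectional curvature and matrix displacement convexity}, arXiv:2509.23399.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BB} P.~Bernard and B.~Buffoni, \emph{Optimal mass transportation and Mather theory}, J. Eur. Math. Soc. \textbf{9} (2007), 85--121.

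\bibitem{Ca} F.~Cavalletti, \emph{Monge problem in metric measure spaces with Riemannian curvature-dimension condition}, Nonlinear Anal. \textbf{99} (2014), 136--151.

\bibitem{CMS} D.~Cordero-Erausquin, R.~J.~McCann and M.~Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. \textbf{146} (2001), 219--257.

\bibitem{Fa} A.~Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, lecture notes, 2008.

\bibitem{Ke} C.~Ketterer, \emph{On the geometry of metric measure spaces with variable curvature bounds}, J. Geom. Anal. \textbf{27} (2017), 1951--1994.

\bibitem{KMOZ} C.~Ketterer, A.~Metsch, A.~Ohanyan and M.~Zanardini, \emph{Characterization of timelike curvature bounds via optimal transport}, arXiv:2612.06249.

\bibitem{KM} C.~Ketterer and A.~Mondino, \emph{Sectional and intermediate Ricci curvature lower bounds via optimal transport}, Adv. Math. \textbf{329} (2018), 781--818. We refer to the version arXiv:1610.03339.

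\bibitem{LW} C.-M.~Lin and K.-H.~Wang, \emph{Lower bound for weighted intermediate Ricci curvature and tensorial entropy convexity}, arXiv:2608.03405.

\bibitem{Ma} J.~N.~Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. \textbf{207} (1991), 169--207.

\bibitem{vRS} M.-K.~von Renesse and K.-T.~Sturm, \emph{Transport inequalities, gradient estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math. \textbf{58} (2005), 923--940.

\bibitem{Ro} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem{Vi} C.~Villani, \emph{Optimal transport: old and new}, Grundlehren Math. Wiss. 338, Springer, 2009.

\end{thebibliography}

\end{document}
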